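\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{question}[theo]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\zero}{\underline{0}}

\title[Square-free sums of proper divisors]{Square-free and $\B$-free Values of the Sum of Proper Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s(n)$ be the sum of the proper divisors of $n$. Pollack and Singha Roy conjectured that, for each $k\ge2$ and all $n$ outside a set of density zero, $s(n)$ is $k$-free exactly when $n$ is. They proved this for $k\ge4$. We settle the remaining cases $k=2$ and $k=3$. In particular, $s(n)$ is square-free on a set of density $6/\pi^2$.

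More generally, let $\B$ be a set with at most $t^{1/2+o(1)}$ elements up to $t$, and let $h$ be an integer. We show that, for almost all $n$, the integers $s(n)+h$ and $n-h$ have the same divisors in $\B$. As a consequence, the patterns of square-free numbers around $s(n)$ are distributed according to the Mirsky measure. The main step bounds the concentration of $s(n)$ in a residue class, and is valid for all moduli up to the size of $s(n)$.
\end{abstract}

\maketitle

\section{Introduction and outline of the results}

We write $\sigma$ for the sum-of-divisors function, $\varphi$ for Euler's function, and $s(n):=\sigma(n)-n$. The letters $p,q,r$ stand for primes, and $|A|$ is the number of elements of $A$. An integer is \emph{$k$-free} if no $p^k$ divides it. A property holds for \emph{almost all} $n$ if the exceptions have asymptotic density zero.

\subsection{A conjecture of Pollack and Singha Roy}

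Any fixed integer divides $\sigma(n)$ for almost all $n$, so $n$ and $s(n)$ usually have the same small divisors. Pollack and Singha Roy~\cite{psr} conjectured that, for every $k\ge2$,
\begin{equation}
\label{eq:conjecture}
 n\text{ is $k$-free}\iff s(n)\text{ is $k$-free}\qquad\text{for almost all }n.
\end{equation}
They proved this for $k\ge4$. For $k=2$, they note that arguments of Luca and Pomerance~\cite{lp} make $s(n)$ square-free on a set of lower density at least $(6/\pi^2)\log2$.

The difficulty is to exclude $p^2\mid s(n)$ for large $p$. As explained in~\cite{psr}, this would follow from the conjecture of Erd\H{o}s, Granville, Pomerance and Spiro~\cite{egps} that the preimage under $s$ of a set of density zero has density zero. Pollack, Pomerance and Thompson~\cite{ppt} proved that conjecture for sets with at most $x^{1/2+o(1)}$ elements up to $x$. Among integers up to $x$, their theorem disposes only of the primes $p\ge x^{1/2-o(1)}$.

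We prove~\eqref{eq:conjecture} for all $k\ge2$, as a special case of a result on $\B$-free numbers.

\subsection{$\B$-free values}

Let $\B\subset\{2,3,\ldots\}$ satisfy
\begin{equation}
\label{eq:thin}
 |\B\cap[1,t]|\le t^{1/2+o(1)}\qquad(t\to\infty).
\end{equation}
Equivalently, $\sum_{b\in\B}b^{-1/2-\gamma}<\infty$ for every $\gamma>0$. An integer is \emph{$\B$-free} if no element of $\B$ divides it. We obtain the following results.
\begin{itemize}
\item For each $h\in\ZZ$ and almost all $n$, the integers $s(n)+h$ and $n-h$ have the same divisors in $\B$. The same is true of $n-\varphi(n)+h$ and $n+h$ (Theorem~\ref{thm:main}).
\item The conjecture~\eqref{eq:conjecture} holds, and $s(n)$ is $k$-free on a set of density $1/\zeta(k)$ (Corollary~\ref{cor:kfree}).
\item If the elements of $\B$ are pairwise coprime, each pattern of $\B$-free numbers has the same frequency around $s(n)$ as around $n$ (Corollary~\ref{cor:generic}). For $k$-free numbers, these are the frequencies found by Mirsky~\cite{mirsky}.
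\item After an arbitrarily small proportion of the integers $n\in(x/2,x]$ is removed, every residue class to every modulus $b\le x\log x$ contains $s(n)$ for only $O(xb^{-1/2-\gamma})$ values of $n$, with some $\gamma>0$ (Theorem~\ref{thm:classes}).
\end{itemize}
The last point implies the others. Its case $b=\lfloor x\log x\rfloor$ also gives back the theorem of~\cite{ppt}.

\subsection{Origin of the arguments}

Our scheme is the one by which El Abdalaoui, Lema\'nczyk and de la Rue~\cite{alr} compute the frequency of blocks in the $\B$-free integers. One reads divisibility on a compact group, treats finitely many coordinates exactly, and dominates the others by the tail of a convergent series. Here the series is $\sum b^{-1/2-\gamma}$ instead of $\sum 1/b$.

To obtain this domination we write $n=de$ and view a congruence on $s(n)$ as a linear condition on the point $(\sigma(d),d)$. Such factorizations are already used in~\cite{ppt,psr}. The gain comes from the fact that this point is very close to the diagonal when $d$ is made of the largest prime factors of $n$. We therefore count lattice points in a thin region. Degenerate lattices are controlled by averaging the reciprocal of the length of a shortest vector, a device familiar from the work of Eskin, Margulis and Mozes~\cite{emm}. One critical scale remains. There we vary a small prime factor of $n$ and use a determinant argument in the manner of Bombieri and Pila~\cite{bp}.

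\section{The sum of proper divisors seen from a compact group}

In this section we state the main results and reduce them to an estimate in residue classes. From now on, $(f,\kappa)$ is either $(\sigma,1)$ or $(\varphi,-1)$, so that $f(p)=p+\kappa$. We set
\[
 g(n):=f(n)-n.
\]
We shall use the bounds $f(n)\ll n\log\log(3n)$ and
\begin{equation}
\label{eq:g-large}
 |g(n)|\ge n/p\qquad\text{whenever }p\mid n.
\end{equation}

\subsection{Finitely many coordinates}

Let $\Omega:=\prod_{b\in\B}\ZZ/b\ZZ$, let $T$ be the translation by $(1,1,\ldots)$, and let $\zero$ be the neutral element. The divisors of $m$ in $\B$ are the indices of the vanishing coordinates of $T^m\zero$. By the following classical fact, $T^{g(n)}\zero$ and $T^{-n}\zero$ almost always agree on any given finite set of coordinates.

\begin{lemma}
\label{lemma:finite}
Each fixed $b\ge1$ divides $f(n)$ for almost all $n$.
\end{lemma}

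\begin{proof}
It suffices that some prime $p\equiv-\kappa\pmod b$ divide $n$ exactly once. The integers for which no such $p\le y$ exists have density $\prod(1-p^{-1}+p^{-2})$, where the product is over the primes $p\le y$ in this class. By Dirichlet's theorem, the product tends to $0$ as $y\to\infty$.
\end{proof}

\subsection{The remaining coordinates}

\begin{theo}
\label{thm:main}
Assume~\eqref{eq:thin}, and let $h\in\ZZ$. For almost all $n$,
\[
 \{b\in\B:\ b\mid g(n)+h\}=\{b\in\B:\ b\mid n-h\}.
\]
\end{theo}

These sets do not depend continuously on the corresponding points of $\Omega$, so Lemma~\ref{lemma:finite} is not enough. The missing information is the next theorem, which is proved in Sections~\ref{sec:typical} and~\ref{sec:large}.

\begin{theo}
\label{thm:classes}
For each $\varepsilon>0$ there are $\gamma>0$ and $C>0$ with the following property. For all large $x$, there is a set $\N$ containing all but at most $\varepsilon x$ of the integers in $(x/2,x]$ such that
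\[
 \bigl|\{n\in\N:\ g(n)\equiv h\pmod b\}\bigr|\le \frac{Cx}{b^{1/2+\gamma}}
\]
for all integers $h$ and $1\le b\le x\log x$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\varepsilon>0$ and $y\ge2$, and take $\N\subset(x/2,x]$ as in Theorem~\ref{thm:classes}. By Lemma~\ref{lemma:finite}, the two sets have the same elements up to $y$ for all but $o(x)$ integers $n\le x$.

For large $x$ and $n\in\N$, we have $0<n-h\le2x$ and $|g(n)+h|\le x\log x$. Theorem~\ref{thm:classes} with $b=\lfloor x\rfloor$ shows that $g(n)+h=0$ for only $o(x)$ elements of $\N$. Hence the number of $n\in\N$ for which one of the two sets has an element larger than $y$ is at most
\[
 x\sum_{b\in\B,\ b>y}\left(\frac2b+\frac{C}{b^{1/2+\gamma}}\right)+o(x).
\]
By~\eqref{eq:thin}, the series tends to $0$ as $y\to\infty$. Letting $x\to\infty$, then $y\to\infty$, then $\varepsilon\to0$, we find $o(x)$ exceptions in $(x/2,x]$. It remains to sum over dyadic intervals.
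\end{proof}

Take $h=0$, and let $\B$ consist of all $p^a$ with $a\ge2$. This gives the conjecture.

\begin{corollary}
\label{cor:kfree}
For almost all $n$, the prime powers $p^a$ with $a\ge2$ which divide $s(n)$ are exactly those which divide $n$. In particular, \eqref{eq:conjecture} holds for every $k\ge2$, and $\{n: s(n)\text{ is $k$-free}\}$ has density $1/\zeta(k)$.
\end{corollary}

\subsection{Frequency of blocks around $s(n)$}

Suppose also that the elements of $\B$ are pairwise coprime. Let $\eta=(\eta_i)_{i\ge1}$ be the indicator of the $\B$-free integers, and let $S$ be the shift. To $\omega\in\Omega$ associate the $0$--$1$ sequence whose $i$-th term is $1$ when no coordinate of $T^i\omega$ vanishes. The \emph{Mirsky measure} $\nu_\B$ is the image of the Haar measure under this map. By~\cite[Theorem~4.1]{alr}, which requires only coprimality and $\sum 1/b<\infty$, the set $\{n: S^n\eta\in C\}$ has density $\nu_\B(C)$ for every cylinder $C$.

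\begin{corollary}
\label{cor:generic}
Assume that $\B$ satisfies~\eqref{eq:thin} and has pairwise coprime elements. For every cylinder $C$, the set $\{n: S^{s(n)}\eta\in C\}$ has density $\nu_\B(C)$.
\end{corollary}

\begin{proof}
Suppose that $C$ depends on the first $H$ coordinates. By Theorem~\ref{thm:main}, for almost all $n$ the block $\eta_{s(n)+1}\ldots\eta_{s(n)+H}$ is the mirror image of $\eta_{n-H}\ldots\eta_{n-1}$. A block and its mirror image have the same measure, because $\omega\mapsto-T^{H+1}\omega$ preserves the Haar measure.
\end{proof}

For instance, $s(n)$ and $s(n)+1$ are both square-free on a set of density $\prod_p(1-2/p^2)$.

\section{Typical integers and small moduli}
\label{sec:typical}

We now construct the set $\N$, and prove Theorem~\ref{thm:classes} when $b$ is at most a small power of $x$. The \emph{$z$-smooth part} of $n$ is its largest divisor with no prime factor exceeding $z$.

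\begin{lemma}
\label{lemma:typical}
Given $\varepsilon>0$, there are positive constants
\[
 \theta\le1/4,\qquad \delta\le\theta/8,\qquad \lambda\le\delta,\qquad c\le\lambda/200
\]
such that, for large $x$, all but at most $\varepsilon x$ integers $n\in(x/2,x]$ have the following properties.
\begin{enumerate}[(a)]
\item The largest prime factor of $n$ lies in $(x^\theta,x^{1-\theta}]$.
\item The $x^\delta$-smooth part of $n$ is at most $x^{\theta/8}$.
\item If $qq'\mid n$ and $x^\delta<q\le q'$, then $q'\ge x^\lambda q$.
\item Some prime $r\in[x^{10c},x^{\lambda/20}]$ divides $n$ exactly once.
\item The least prime factor of $n$ and $\gcd(n,f(n))$ are both at most $\log x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The logarithm of the $z$-smooth part has mean $O(\log z)$ over $n\le x$. So this part exceeds $Z$ for $O(x\log z/\log Z)$ integers $n\le x$. Together with Mertens' theorem, this shows that (a) fails for $O(\theta x)$ integers and (b) for $O(\delta x/\theta)$. The number of failures of (c) is at most
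\[
 x\sum_{x^\delta<q\le x}\frac1q\sum_{q\le q'<x^\lambda q}\frac1{q'}\ll x\,\frac\lambda\delta\log\frac1\delta
\]
for large $x$. By Brun's sieve, (d) fails for $O(cx/\lambda)+o(x)$ integers. We choose $\theta,\delta,\lambda,c$ small enough, in this order.

It remains to see that (e) fails for $o(x)$ integers. This is clear for the least prime factor. Put $\ell:=\log\log x$. Apart from $o(x)$ exceptions, the $\ell^2$-smooth part of $n$ is at most $\log x$, and no $q^a\ge\ell^2/2$ with $a\ge2$ divides $n$. Suppose that a prime $p>\ell^2$ divides both such an $n$ and $f(n)$. As $f(q^a)\le2q^a$, we have $pq\mid n$ for some $q\equiv-\kappa\pmod p$. By the Brun--Titchmarsh inequality, the number of these $n$ is at most
\[
 x\sum_{\ell^2<p\le x}\frac1p\sum_{\substack{q\le x\\ q\equiv-\kappa\ (\mathrm{mod}\ p)}}\frac1q
 \ll x\sum_{p>\ell^2}\frac{\ell}{p^2}=o(x).\qedhere
\]
\end{proof}

Let $\N$ be the set of $n\in(x/2,x]$ satisfying (a)--(e). From here on $x$ is large. Implied constants may depend on $\theta,\delta,\lambda,c$, but never on $b$ or $h$.

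\begin{prop}
\label{prop:small}
If $b\le x^{\theta/2}$, then $g(n)\equiv h\pmod b$ for $O(xb^{-3/4})$ elements $n$ of $\N$.
\end{prop}

\begin{proof}
Write $n=qk$, where $q$ is the largest prime factor of $n$. Then $q\nmid k$ and $b\le k<x^{1-\theta}$. The congruence reads
\[
 q\,g(k)+\kappa f(k)\equiv h\pmod b.
\]
With $d:=\gcd(b,g(k))$, it forces $k\equiv f(k)\equiv\kappa h\pmod d$, and it confines $q$ to one class modulo $b/d$. This class is reduced, since $q>b$. As $x/k>x^\theta\ge b^2$, the Brun--Titchmarsh inequality bounds the number of solutions by a constant times
\[
 \sum_{d\mid b}\ \sum_{\substack{b\le k\le x\\ k\equiv\kappa h\ (\mathrm{mod}\ d)}}\frac{x}{k\,\varphi(b/d)\log x}
 \ll\sum_{d\mid b}\frac{x}{d\,\varphi(b/d)}\ll xb^{-3/4}.\qedhere
\]
\end{proof}

\section{Large moduli}
\label{sec:large}

We write $A\lesssim B$ when $A\ll_\xi x^\xi B$ for every $\xi>0$. Thus a nonzero integer of size $x^{O(1)}$ has $\lesssim1$ divisors. This section is devoted to the following estimate.

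\begin{prop}
\label{prop:large}
If $x^{\theta/2}<b\le x\log x$, then the number of $n\in\N$ with $g(n)\equiv h\pmod b$ is $\lesssim x^{1-c}/\sqrt b$.
\end{prop}

Propositions~\ref{prop:small} and~\ref{prop:large} together give Theorem~\ref{thm:classes} with $\gamma=c/3$. We fix $b$ in the above range for the rest of the section.

\subsection{The lattices attached to a factorization}

For $n\in\N$, let $q_1>\cdots>q_J$ be the prime factors of $n$ exceeding $x^\delta$. By (c), each divides $n$ exactly once, and $1\le J\le1/\delta$. Let $r$ be the least prime as in (d). We partition $\N$ according to $J$ and to the powers of two $R_1,\ldots,R_J,\rho$ defined by
\[
 R_i\le q_i<2R_i,\qquad \rho\le r<2\rho.
\]
There are $\lesssim1$ parts, so it is enough to treat one nonempty part $\N'$, with bounds that are uniform in the part. We have
\begin{equation}
\label{eq:sizes}
 R_j\ge\tfrac12x^\lambda R_{j+1}\quad(1\le j<J),\qquad \tfrac12x^{10c}\le\rho\le x^{\lambda/20}.
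\end{equation}
Set $M_0:=1$ and, for $1\le j\le J$,
\[
 M_j:=R_1\cdots R_j,\qquad E_j:=x/M_j,\qquad \E_j:=\{n/(q_1\cdots q_j):\ n\in\N'\}.
\]
Each $e\in\E_j$ satisfies $e\asymp E_j$, so $|\E_j|\ll E_j$. By (b), $E_J\ll x^{\theta/8}$. By (e) and~\eqref{eq:g-large},
\begin{equation}
\label{eq:cofactor}
 \gcd(e,f(e))\le\log x,\qquad |g(e)|\ge e/\log x\qquad(e\in\E_j).
\end{equation}

For any $e\ge1$, define
\[
 L_e(u,v):=f(e)u-ev,\qquad \Lambda_e:=\{z\in\ZZ^2:\ L_e(z)\equiv0\pmod b\}.
\]
If $d$ is coprime to $e$, then $g(de)=L_e(f(d),d)$. The lattice $\Lambda_e$ has covolume $b/\gcd(b,e,f(e))$. With $D_q(u,v):=((q+\kappa)u,qv)$, we have
\[
 L_{qe}=L_e\circ D_q\qquad(q\nmid e).
\]
Observe that a nonzero point of size $x^{O(1)}$ belongs to $D_q\ZZ^2$ for $\lesssim1$ primes $q$. Indeed, $q+\kappa$ divides its first coordinate and $q$ divides the second.

For $W\ge1$ we use the norm
\[
 \|(u,v)\|_W:=\max\bigl(|v|,\,W|u-v|\bigr).
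\]
It is nondecreasing in $W$, and its ball of radius $V$ has area $4V^2/W$. The identity $(q+\kappa)u-qv=(q+\kappa)(u-v)+\kappa v$ gives
\begin{equation}
\label{eq:dilation}
 \|D_qz\|_W\le4R\,\|z\|_W\qquad\text{if }W\le R\le q<2R.
\end{equation}

Call $z\in\Lambda_e$ \emph{proper} if $L_e(z)\ne0$. For $e\in\E_j$, let $m_W(e)$ be the least value of $\|z\|_W$ over the proper vectors. The vector $(b,b)$ is proper, and every proper $z$ has $|L_e(z)|\ge b$. Hence
\begin{equation}
\label{eq:trivial}
 1\le m_W(e)\le b,\qquad m_W(e)\gg \frac{b}{E_j\log x}.
\end{equation}
The vectors which are not proper are the multiples of $(e,f(e))/\gcd(e,f(e))$, and~\eqref{eq:cofactor} gives
\begin{equation}
\label{eq:improper}
 \left\|\frac{(e,f(e))}{\gcd(e,f(e))}\right\|_W\gg\frac{WE_j}{(\log x)^2}.
\end{equation}

If a ball centered at $0$ contains two independent vectors of a lattice of covolume $\Delta$, then by Pick's theorem it contains $O(\text{area}/\Delta)$ lattice points. Otherwise, all its lattice points are multiples of a single vector. Therefore, for $e\in\E_j$,
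\begin{equation}
\label{eq:count}
 \bigl|\{z\in\Lambda_e\text{ proper}:\ \|z\|_W\le V\}\bigr|\lesssim\frac{V^2}{Wb}+\frac{V}{m_W(e)}.
\end{equation}

\subsection{Short vectors on average}

To control the last term in~\eqref{eq:count}, we introduce
\[
 F_j(W,V):=\frac{|\{e\in\E_j:\ m_W(e)\le V\}|}{E_j},\qquad
 G_j(W):=\frac1{E_j}\sum_{e\in\E_j}\frac1{m_W(e)}.
\]
Clearly $F_j(W,V)\ll1$ and $F_j(W,V)\le VG_j(W)$. From~\eqref{eq:trivial}, using a dyadic decomposition for the first inequality, we get
\begin{equation}
\label{eq:G}
 G_j(W)\lesssim\sup_{1\le V\le2b}\frac{F_j(W,V)}{V},\qquad G_J(W)\lesssim\frac{x^{\theta/8}}b\le b^{-3/4}.
\end{equation}

\begin{lemma}
\label{lemma:step}
Let $1\le j<J$. For $1\le W\le R_{j+1}$ and $1\le V\le2b$,
\begin{equation}
\label{eq:step}
 F_j(W,V)\lesssim\frac{R_{j+1}V^2}{Wb}+VG_{j+1}(W).
\end{equation}
Moreover,
\begin{equation}
\label{eq:round}
 G_j(1)\lesssim\sqrt{R_{j+1}/b}.
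\end{equation}
\end{lemma}

\begin{proof}
Put $R:=R_{j+1}$. Each $e\in\E_j$ can be written $e=qe'$ with $e'\in\E_{j+1}$, $R\le q<2R$ and $q\nmid e'$. If $z\in\Lambda_e$ is proper and $\|z\|_W\le V$, then $D_qz$ is a proper vector of $\Lambda_{e'}$, of norm at most $4RV$ by~\eqref{eq:dilation}. The pair $(e',D_qz)$ leaves $\lesssim1$ choices for $q$. So~\eqref{eq:count} yields
\[
 E_jF_j(W,V)\lesssim\sum_{e'\in\E_{j+1}}\left(\frac{R^2V^2}{Wb}+\frac{RV}{m_W(e')}\right).
\]
As $E_j=RE_{j+1}$, this proves~\eqref{eq:step}.

For $W=1$ we deduce
\[
 \frac{F_j(1,V)}V\lesssim\min\left(\frac1V,\frac{RV}b\right)+G_{j+1}(1)\le\sqrt{R/b}+G_{j+1}(1).
\]
The $R_j$ decrease, so~\eqref{eq:round} follows from~\eqref{eq:G} by downward induction on $j$. The induction has at most $1/\delta$ steps.
\end{proof}

\subsection{The critical scale}

Lattice point counting saves nothing for points of size close to $\sqrt b$. At this scale we use the small prime $r$.

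\begin{lemma}
\label{lemma:critical}
Let $1\le j\le J$ satisfy $E_j\ge x^{-3c}\sqrt b$, and put $V:=x^{2c}\sqrt b$. For any $h\in\ZZ$, the number of $e\in\E_j$ for which there exists $z\in\ZZ^2$ with
\begin{equation}
\label{eq:solution}
 L_e(z)\equiv h\pmod b,\qquad 0<\|z\|_{R_j}\le V
\end{equation}
is $\lesssim x^{-2c}E_j$.
\end{lemma}

\begin{proof}
We have $E_j\ge x^{\theta/4-3c}$, so $j<J$. Put $R:=R_j$ and $U:=\rho^3V/\sqrt R$. For each $e\in\E_j$, fix a factorization $e=re'$ with $\rho\le r<2\rho$ and $r\nmid e'$. Then $e'\ll E_j/\rho$, and $\Lambda_{e'}$ has covolume at least $b/\log x$.

\smallskip

\emph{Step 1. We may assume that $\|w\|_1>U$ for all nonzero $w\in\Lambda_{e'}$.}
If $w=(w_1,w_2)$ violates this, then $(rw_1,(r+\kappa)w_2)$ is a nonzero vector of $\Lambda_e$ whose norm $\|\cdot\|_1$ is $O(\rho U)$. By~\eqref{eq:sizes},
\[
 \rho U\sqrt{R_{j+1}/b}=\rho^4x^{2c}\sqrt{R_{j+1}/R_j}\ll x^{-\lambda/4}.
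\]
In particular $\rho U\ll x^{3c-\lambda/4}E_j$, so the vector is proper by~\eqref{eq:improper}. By~\eqref{eq:round}, the number of such $e$ is
\[
 \ll E_j\,\rho U\,G_j(1)\lesssim x^{-\lambda/4}E_j\le x^{-2c}E_j.
\]

\smallskip

\emph{Step 2. We may assume that there is no solution to}
\begin{equation}
\label{eq:special}
 e'v\equiv\kappa h\pmod{b'},\qquad b'\mid b,\quad b'\ge b/\rho,\quad 0<|v|\le V.
\end{equation}
There are $\lesssim1$ choices of $b'$. For each, the nonzero integer $e'v$ takes $O(E_jV/b+1)$ values, and each value leaves $\lesssim1$ choices of $e'$. There are at most $\rho$ choices of $r$. So the number of $e$ concerned is $\lesssim\rho E_jV/b+\rho$. This is $O(x^{-2c}E_j)$, because $\sqrt b>x^{\theta/4}$ and $\rho x^{5c}\le x^\lambda\le x^{\theta/8}$.

\smallskip

Now fix an $e'$ satisfying both assumptions. Consider the primes $r\in[\rho,2\rho)$, not dividing $e'$, for which~\eqref{eq:solution} has a solution with $e=re'$. Choose one solution $z_r$ for each. We shall show that there are $\lesssim x^{2c}\sqrt\rho$ such primes. Summing over $e'$ then gives $\lesssim E_jx^{2c}/\sqrt\rho\ll x^{-3c}E_j$ integers $e$, which proves the lemma.

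\smallskip

\emph{Step 3. The points $P_r:=D_rz_r$ lie on $\lesssim x^{2c}\sqrt\rho$ lines.}
These points are nonzero and belong to one coset of $\Lambda_{e'}$. Since $\rho\le R$, \eqref{eq:dilation} places them in the ball
\[
 K:=\{P:\ \|P\|_\rho\le4\rho V\},
\]
whose area is $a:=64\rho V^2$. Let $\Delta$ be the covolume of $\Lambda_{e'}$. By Minkowski's theorem, the dilate $2\sqrt{\Delta/a}\,K$ contains a primitive vector $w=(w_1,w_2)$ of $\Lambda_{e'}$. Then $\det(w,P)=O(\sqrt{a\Delta})$ for $P\in K$, while the values of $\det(w,\cdot)$ on the coset differ by multiples of $\Delta$. So the $P_r$ lie on $O(1+\sqrt{a/\Delta})\lesssim x^{2c}\sqrt\rho$ lines parallel to $w$.

It remains to prove that each line accounts for $\lesssim1$ primes $r$. We fix one of the lines, and consider only the corresponding primes.

\smallskip

\emph{Step 4. An exact relation on the line.}
Let $P$ be one of the points $P_r$ on the line. Then $P_r=P+t_rw$, where $t_r\in\ZZ$ and, by Step~1,
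\[
 |t_r|\le H:=\frac{8\rho V}{\|w\|_1}\le\frac{8\sqrt R}{\rho^2}.
\]
If $z_r=(u,v)$ and $P_r=(X,Y)$, then
\[
 \kappa r(X-Y)-Y=\kappa r(r+\kappa)(u-v)=O(\rho^2V/R).
\]
Substituting $P_r=P+t_rw$, we obtain
\[
 A_0r+A_1rt_r-B_0-B_1t_r=O(\rho^2V/R),
\]
where the coefficients do not depend on $r$, and $\max(|A_1|,|B_1|)=\|w\|_1$.

Consider the integer matrix with rows $(r,rt_r,1,t_r)$. The entries of its four columns are $O(\rho)$, $O(\rho H)$, $1$ and $O(H)$. Divide the last relation by whichever of $A_1,B_1$ is larger in absolute value. We see that a column operation replaces the second or the fourth column by one with entries $O(\rho H/R)$. Hence every $4\times4$ minor is
\[
 O(\rho^3H^2/R)=O(1/\rho),
\]
and so it vanishes. The matrix has rank at most $3$. By Cramer's rule, there are integers $\alpha_0,\alpha_1,\beta_0,\beta_1$ of size $x^{O(1)}$, not all zero, such that
\begin{equation}
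\label{eq:relation}
 r(\alpha_0+\alpha_1t_r)=\beta_0+\beta_1t_r\qquad\text{for all our primes }r.
\end{equation}

\smallskip

\emph{Step 5. Counting the primes on the line.} There are three cases.

Suppose first that $\alpha_1\beta_0=\alpha_0\beta_1$. Then~\eqref{eq:relation} forces either $r$ or $t_r$ to take one fixed value. A fixed value of $t_r$ determines the nonzero point $P_r$, which leaves $\lesssim1$ primes $r$.

Suppose next that $\alpha_1\beta_0\ne\alpha_0\beta_1$ and $\alpha_1\ne0$. Then
\[
 (\alpha_1r-\beta_1)(\alpha_0+\alpha_1t_r)=\alpha_1\beta_0-\alpha_0\beta_1,
\]
and the divisor bound applies.

Suppose finally that $\alpha_1=0$ and $\alpha_0\beta_1\ne0$. With $Q=(Q_1,Q_2):=\beta_1P-\beta_0w$, we have $\beta_1P_r=Q+\alpha_0rw$. Since $P_r\in D_r\ZZ^2$, this gives
\[
 r\mid Q_2,\qquad r+\kappa\mid Q_1-\kappa\alpha_0w_1.
\]
The divisor bound applies again, unless both integers on the right vanish. If they do, then $\beta_1P_r=\alpha_0D_rw$, so $z_r=(u,v)$ does not depend on $r$. We claim that only one prime can then occur. The congruence in~\eqref{eq:solution} reads
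\[
 rL_{e'}(u,v)+\kappa f(e')u\equiv h\pmod b.
\]
If it holds for two primes $r\ne r'$, then $(r-r')(u,v)\in\Lambda_{e'}$. We must have $v\ne0$: otherwise the norm $\|\cdot\|_1$ of this nonzero vector is at most $\rho V/R\le U$, against Step~1. Modulo $b':=b/\gcd(b,r-r')$ we have $L_{e'}(u,v)\equiv0$, and therefore $e'v\equiv f(e')u\equiv\kappa h$. This is a solution of~\eqref{eq:special}, which Step~2 has excluded.
\end{proof}

We can now bound the shortest proper vector in the thin norm, with a power saving.

\begin{lemma}
\label{lemma:thin}
For $1\le j\le J$, we have $G_j(R_j)\lesssim x^{-c}/\sqrt b$.
\end{lemma}

\begin{proof}
For $j=J$ this follows from~\eqref{eq:G}, since $b^{1/4}\ge x^c$. Let $j<J$, and assume the result for $j+1$. By~\eqref{eq:G}, it suffices to show that $F_j(R_j,V)/V\lesssim x^{-c}/\sqrt b$ for $1\le V\le2b$.
\begin{itemize}
\item If $V\ge x^c\sqrt b$, we use $F_j(R_j,V)\ll1$.
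\item If $V\le x^{-c}\sqrt b$, then~\eqref{eq:step} gives
\[
 \frac{F_j(R_j,V)}V\le\frac{F_j(R_{j+1},V)}V\lesssim\frac Vb+G_{j+1}(R_{j+1})\lesssim\frac{x^{-c}}{\sqrt b}.
\]
\item Let $x^{-c}\sqrt b<V<x^c\sqrt b$. If $E_j<x^{-3c}\sqrt b$, then $F_j(R_j,V)=0$ by~\eqref{eq:trivial}. Otherwise Lemma~\ref{lemma:critical}, with $h=0$, gives $F_j(R_j,V)\lesssim x^{-2c}$, which is enough.\qedhere
\end{itemize}
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Since $M_0=1$ and $M_J\gg x^{1-\theta/8}$, there is an index $1\le j\le J$ with
\[
 M_{j-1}\le x^{-c}\sqrt b<M_j.
\]
Let $n\in\N'$ satisfy $g(n)\equiv h\pmod b$. Write $n=de$, where $d=q_1\cdots q_j$ and $e\in\E_j$. All prime factors of $d$ are at least $R_j$, so $|f(d)-d|\ll d/R_j$. The point $z=(f(d),d)$, which determines $d$, therefore satisfies
\begin{equation}
\label{eq:final}
 L_e(z)\equiv h\pmod b,\qquad 0<\|z\|_{R_j}\le C_0M_j
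\end{equation}
for a constant $C_0$. It is enough to count the pairs $(e,z)$ satisfying~\eqref{eq:final}.

Let $N_0$ be the number of $e\in\E_j$ for which~\eqref{eq:final} has a solution. If $M_j\ge x^c\sqrt b$, then $N_0\ll E_j\le x^{1-c}/\sqrt b$. If $M_j<x^c\sqrt b$, then $C_0M_j\le x^{2c}\sqrt b$ and, as $b\le x\log x$,
\[
 x^{-3c}\sqrt b\le E_j\le x^{1+c}/\sqrt b.
\]
Lemma~\ref{lemma:critical} now gives $N_0\lesssim x^{-2c}E_j$. In both cases, $N_0\lesssim x^{1-c}/\sqrt b$.

For a given $e$, any further solution differs from the first by a nonzero vector $w\in\Lambda_e$ with $\|w\|_{R_j}\le2C_0M_j$. By~\eqref{eq:count} and~\eqref{eq:improper}, the number of these vectors is
\[
 \lesssim\frac{M_j^2}{R_jb}+\frac{M_j}{m_{R_j}(e)}+\frac{M_j}{R_jE_j}.
\]
We sum over $e\in\E_j$, using $M_jE_j=x$ and $M_j=R_jM_{j-1}$. The number of pairs $(e,z)$ is thus
\[
 \lesssim N_0+\frac{xM_{j-1}}b+x\,G_j(R_j)+M_{j-1}.
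\]
Every term is $\lesssim x^{1-c}/\sqrt b$, by the choice of $j$, Lemma~\ref{lemma:thin} and the inequality $b\le x\log x$. This proves the proposition, and with it Theorems~\ref{thm:classes} and~\ref{thm:main}.
\end{proof}

The exponent $\gamma$ that we obtain tends to $0$ with $\varepsilon$. This is why we need~\eqref{eq:thin}, and why the conjecture of~\cite{egps} remains out of reach of the method. In~\cite{alr}, the only growth condition on $\B$ is $\sum_{b\in\B}1/b<\infty$.

\begin{question}
Does Theorem~\ref{thm:main} hold for every $\B$ with $\sum_{b\in\B}1/b<\infty$?
\end{question}

\end{document}
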